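\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}\def\e{\varepsilon}
\def\th{\theta}\def\f{\varphi}\def\si{\sigma}\def\la{\langle}\def\ra{\rangle}
\def\1{\mathbf 1}\def\bS{\mathbf S}\def\bs{\mathbf s}\def\by{\mathbf y}
\def\cE{\mathcal E}\def\cX{\mathcal X}\def\cG{\mathcal G}\def\cI{\mathcal I}
\def\cL{\mathcal L}\def\cB{\mathcal B}

\begin{document}
\title{Cubature of Arbitrary Order for Rough Stochastic Volterra Integral Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
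\maketitle

\begin{abstract}
We construct cubature formulas of arbitrarily high order for nonlinear stochastic Volterra integral equations with smooth bounded coefficients and any Hurst parameter $H>0$. The multiple period formula of Feng and Zhang has order $(N-1)/2$ only for $H>N/2$, and its size is exponential in the number $M$ of periods. Our formula has order $(N+1)\min(H,1/2)-1$, up to logarithms, with polylogarithmically many nodes per period. When the noise is nondegenerate in the fractional components, it can be recombined deterministically into $M^{O(\sqrt N)}$ nodes. For infinitely smooth data, and given tables that do not depend on the coefficients, the error then decays faster than any power of the number of operations. No formula whose paths and weights are independent of the coefficients can achieve this.
\end{abstract}

\noindent{\bf MSC2020.} 60H20, 65C30, 65D32, 91G60

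\smallskip
\noindent{\bf Keywords.} Stochastic Volterra integral equations, cubature formula, recombination, weak approximation, rough volatility

\section{Introduction}

In a fractional stochastic volatility model, the volatility $\si$ of an asset solves a stochastic Volterra integral equation (SVIE) such as
\begin{equation}\label{intro}
\si_t=\si_0+\int_0^t(t-r)^{H-\frac12}V_0(\si_r)\,dr+\int_0^t(t-r)^{H-\frac12}V_1(\si_r)\,dB_r .
\end{equation}
The range $H>\frac12$ gives the long memory models of Comte-Renault \cite{CR}, and $H<\frac12$ gives the rough models of Gatheral-Jaisson-Rosenbaum \cite{GJR}. An option price has the form $Y_0=\E[G(X_T)]$, where $X$ collects the asset and its volatility. Since $X$ is in general not Markovian, the usual high order methods for computing $Y_0$ do not apply.

Feng-Zhang \cite{FZ} extended the cubature method of Lyons-Victoir \cite{LV} to SVIEs. They split $[0,T]$ into $M$ periods and replace the Brownian motion on each period by $2W$ deterministic paths. Their main result \cite[Theorem 4.7]{FZ} states that, for odd $N$ and data of class $C^{N+4}$, the resulting value $Y_0^Q$ satisfies
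\begin{equation}\label{FZ}
|Y_0-Y_0^Q|\le CM^{-\frac{N-1}2},\qquad\text{provided } H>\tfrac N2 .
\end{equation}
Order one thus requires $H>\frac32$, and the formula has $(2W)^M$ paths. They leave open both the rough case and the extension to SVIEs of the recombination technique of Litterer-Lyons \cite{LL}.

Other work on weak errors has mainly concerned orders up to one. For nonsingular kernels, Bras-Fukasawa \cite{BF} prove order one for Euler schemes, and Dai-Yin-Jin \cite{DYJ} give a general passage from local to global errors, with two first order applications. For rough models in which the volatility is a function of a Gaussian process, orders up to $\min(3H+\frac12,1)$ are obtained, under various restrictions, by Gassiat \cite{Ga}, Friz-Salkeld-Wagenhofer \cite{FSW}, Bonesini-Jacquier-Pannier \cite{BJP} and Alfonsi-Kebaier \cite{AK}. The trees of Horvath-Jacquier-Muguruza-S{\o}jmark \cite{HJMS} allow rough kernels but do not recombine. Markovian approximations converge very fast in the number of factors, see Bayer-Breneis \cite{BB}, but leave a stiff diffusion of growing dimension to be solved. Closest to our subject, Cuchiero-Hager-Pachschw\"oll-Pelizzari \cite{CHPP} derive It\^o-Taylor expansions for nonlinear SVIEs with singular kernels, and use expected signatures to select approximating kernels.

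This paper addresses both questions of \cite{FZ}. Let $H>0$ be arbitrary and $\g=\min(H,\frac12)$. For data of class $C_b^{N+1}$ we construct a formula $Y_0^\mu$, with positive weights and $O((\log M)^{2N})$ nodes per period, such that
\begin{equation}\label{ours}
|Y_0-Y_0^\mu|\le C(\log M)^CM^{1-\g(N+1)};
\end{equation}
see Theorem \ref{thm-multi}. No nondegeneracy is needed here. If the noise is nondegenerate in the fractional components, Theorem \ref{thm-rec} gives a deterministic recombination which preserves \eqref{ours} and uses
\begin{equation}\label{cost}
\text{at most } M^{c\sqrt N}\text{ nodes and operations, with $c$ independent of $N$.}
\end{equation}
For infinitely smooth data, accuracy $\epsilon$ therefore costs $O(\epsilon^{-\eta})$ operations for every $\eta>0$. In contrast, any formula with paths and weights fixed in advance, as in \eqref{FZ}, needs $\epsilon^{-2}$ paths in the worst case, up to logarithms (Proposition \ref{prop-lower}). To our knowledge, \eqref{ours} is the first weak estimate of arbitrary order for nonlinear rough SVIEs, and \eqref{cost} is the first recombination theorem for non-Markovian fractional kernels.

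The restriction on $H$ in \eqref{FZ} comes from a Taylor expansion in time of the kernel and of the contribution of the past. We replace that expansion by piecewise polynomials on geometric meshes, an idea from the $hp$ finite element method, see Gui-Babu\v ska \cite{GB}. Recombination is harder. The arguments for diffusions, in \cite{LL}, M\"uller-Gronbach--Yaroslavtseva \cite{MY} and Ninomiya-Shinozaki \cite{NS}, work in a state space of fixed dimension. Here the effective dimension is of order $(\log M)^2$, and covering the state space gives only $\exp(C(\log M)^3)$ nodes. We show that, apart from a polynomial of fixed degree and a small term, the past acts on the future as a Cameron-Martin shift. The value function is entire in this shift, and counting the monomials needed to approximate it is a partition problem, which produces the exponent $\sqrt N$.

Our formulas differ from those of \cite{FZ} in one important respect. For $H<\frac12$ the It\^o-Stratonovich correction is infinite, see Bayer-Friz-Gassiat-Martin-Stemper \cite{BFGMS}. Our nodes are therefore values of finitely many iterated It\^o integrals rather than paths, and the equation is advanced by an explicit Taylor step, as in the simplified weak schemes of Kloeden-Platen \cite{KP}. The error and the cost of this step are included in \eqref{ours} and \eqref{cost}. As in \cite{FZ,LV}, the one period nodes do not depend on the coefficients, and we do not count the cost of tabulating them.

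We develop the expansion in \S\ref{sect-Taylor}, the one period formula in \S\ref{sect-one}, and the multiple period formula in \S\ref{sect-multi}. Recombination and the lower bound are in \S\ref{sect-rec}. In \S\ref{sect-model} we apply the results to a rough volatility model and discuss their limits. Three technical proofs are given in the Appendix.

\section{Stochastic Taylor expansions}\label{sect-Taylor}

Let $B=(B^1,\dots,B^d)$ be a Brownian motion and $B^0_t:=t$. We study the $\R^{d_1}$-valued It\^o equation
\begin{equation}\label{SVIE}
X_t=x+\sum_{j=0}^d\int_0^tK(t,r)V_j(X_r)\,dB^j_r,\qquad Y_0:=\E[G(X_T)],
\end{equation}
where $K={\rm diag}(K_1,\dots,K_{d_1})$. We fix an integer $N\ge1$ and assume throughout:

\medskip\noindent{\bf (HK)} $K$ is smooth on $\{0\le r<t\le T\}$, and for some $\g\in(0,\frac12]$ and $C_K\ge1$,
\[
|\partial_t^kK(t,r)|+|\partial_r^kK(t,r)|\le C_K^{k+1}k!\,(t-r)^{\g-\frac12-k},\qquad k\ge0 .
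\]

\noindent{\bf (HN)} $V_j$ and $G$ are in $C_b^{N+1}$: their derivatives of orders $0,\dots,N+1$ are bounded and continuous.

\begin{rem}\label{rem-hyp}
(i) The kernels $K_i=(t-r)^{H_i-\frac12}$, $H_i>0$, satisfy (HK) with $\g=\min(\frac12,H_1,\dots,H_{d_1})$. This includes $K_i\equiv1$, so time may be one of the components of $X$.

(ii) The Stratonovich equations of \cite{FZ} take the form \eqref{SVIE} at the cost of one derivative of the coefficients, see \cite[Remark 2.1]{FZ}.
\end{rem}

For an integer $M$ we write
\[
\d:=T/M,\quad T_m:=m\d,\quad I_m:=[T_m,T_{m+1}),\quad \ell:=\log M,\quad \e:=M^{-\g(N+1)}.
\]
Constants $C$ may depend on $N,T,x$, the dimensions and the bounds in the hypotheses, but never on $M$ or $m$. The notation $a\lesssim b$ means $a\le C\ell^Cb$. We always assume $M\ge M_0$, for a large constant $M_0$ of the same kind as $C$. The norm of $L^p(\P)$ is $\|\cdot\|_p$, and $\la\cdot,\cdot\ra$ is the $L^2$ product in time. The orthonormal Legendre polynomials of an interval $A$ are $p^A_l$, $l\ge0$. They satisfy $\sup_A|p_l^A|^2=(2l+1)/|A|$.

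\subsection{The value function}

Following Viens-Zhang \cite{VZ} and \cite{FZ}, for a bounded Borel curve $\th$ on $[t,T]$ we set
\[
X^{t,\th}_s=\th(s)+\sum_{j=0}^d\int_t^sK(s,r)V_j(X_r^{t,\th})\,dB^j_r,\qquad u(t,\th):=\E[G(X_T^{t,\th})].
\]
Thus $Y_0=u(0,x)$ and $u(T,\th)=G(\th(T))$. For deterministic $g$, progressively measurable $F$ and $p\ge2$, the Burkholder and Minkowski inequalities give
\begin{equation}\label{BDG}
\Big\|\int g(r)F(r)\,dB^j_r\Big\|_p^2\le Cp^2\int|g(r)|^2\|F(r)\|_p^2\,dr,\qquad 0\le j\le d.
\end{equation}
By Picard iteration and the singular Gronwall lemma (see e.g.\ Zhang \cite{Zh}), $X^{t,\th}$ exists and is unique, pathwise and in law. The same argument allows progressively measurable $\th$ with $\sup_s\|\th(s)\|_2<\infty$, and gives
\begin{equation}\label{stab}
\sup_s\|X_s^{t,\th}-X_s^{t,\th'}\|_2\le C\sup_s\|\th(s)-\th'(s)\|_2 .
\end{equation}
The next result is a singular kernel version of \cite[Proposition 2.4]{FZ}. It is proved in the Appendix.

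\begin{prop}\label{prop-u}
For every $t$ and every bounded $\th$ there are $k$-linear forms $u_k$, $1\le k\le N$, with $|u_k(\eta_1,\dots,\eta_k)|\le C\prod_i\|\eta_i\|_\infty$, such that for all bounded $\eta$,
\[
\Big|u(t,\th+\eta)-u(t,\th)-\sum_{k=1}^Nu_k(\eta,\dots,\eta)\Big|\le C\|\eta\|_\infty^{N+1}.
\]
The constant does not depend on $(t,\th)$.
\end{prop}

\subsection{Graded polynomials and histories}

Let $h_0:=M^{-(N+2)/\g}$ and $q:=\lceil\log_2(1/h_0)\rceil$. Given an interval $I\subset[0,T]$ with $|I|\ge\d$, divide it into cells as follows. The two end cells have length $h_0$, and every other cell $I'$ satisfies
\[
|I'|\le{\rm dist}(I',\partial I)/(2C_K).
\]
Geometric progressions from both ends achieve this with at most $C\ell$ cells. Let $\cE(I)$ be the space of functions which are polynomials of degree less than $q$ on each cell, and let $P_I$ be the orthogonal projection of $L^2(I)$ onto it. Then $\dim\cE(I)\le C\ell^2$.

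We use the cellwise Legendre basis in two normalizations: $e_\a$ has $L^2$ norm one and $b_\a$ has supremum norm one. The coordinates of $P_If$ in the basis $(b_\a)$ are at most $2q\|f\|_\infty$, and $\|P_If\|_\infty\le q^2\|f\|_\infty$. All $I_m$ carry translates of the same mesh, and $n:=\dim\cE(I_m)$.

A {\it history at $T_m$} is a function $z:\R\to\R^{d_1}$ which vanishes outside $[0,T_m)$ and satisfies $z|_{I_k}\in\cE(I_k)^{d_1}$ for $k<m$. It stands for the forcing $\sum_jV_j(X)\,dB^j/dt$, and determines the curve
\[
\th_z(s):=x+\int_0^{T_m}K(s,r)z(r)\,dr,\qquad T_m\le s\le T .
\]
The proof of the following lemma is also in the Appendix.

\begin{lem}\label{lem-hp}
Let $m<M$. (i) For $s\in[T_{m+1},T]$,
\[
\|K(s,\cdot)\|_{L^2(I_m)}\le C\d^\g,\qquad\|K(s,\cdot)-P_{I_m}K(s,\cdot)\|_{L^2(I_m)}\le CM^{-N-2}.
\]
(ii) Let $z$ be a history at $T_m$ with $\max_k\|z\|_{L^2(I_k)}\le R_0$. Then, for $I=I_m$ and for $I=[T_m,T]$,
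\[
\|\th_z-x\|_\infty\le CR_0\sqrt M,\quad\sup_{I_m}|\th_z-\th_z(T_m)|\lesssim R_0\d^\g,\quad\sup_I|\th_z-P_I\th_z|\lesssim R_0M^{-N-1}.
\]
\end{lem}

\subsection{The expansion and the remainder estimate}

Fix $m<M$. The expansion on $I_m$ has two inputs. One is a curve $\xi=\d^\g\sum_\a\xi_\a b_\a$ with $\xi_\a\in\R^{d_1}$. The other is a family $D=(D_j^l)_{0\le j\le d,\,0\le l<N}$, where $D_j^l$ is an $l$-linear map on $\R^{d_1}$ with values in $\R^{d_1}$. Set $F_j^0:=D_j^0$ and define, with all $k_i\ge1$,
\begin{equation}\label{expansion}
\begin{aligned}
\cX^k(s)&:=\1_{\{k=1\}}\xi(s)+\sum_j\int_{T_m}^sK(s,r)F_j^{k-1}(r)\,dB_r^j,&&1\le k<N,\\
F_j^k(s)&:=\sum_{l=1}^k\ \sum_{k_1+\dots+k_l=k}D_j^l\big(\cX^{k_1}(s),\dots,\cX^{k_l}(s)\big),&&1\le k<N,\\
Z^k&:=\sum_\a e_\a\sum_j\int_{I_m}e_\a(r)F_j^{k-1}(r)\,dB_r^j\ \in\cE(I_m)^{d_1},&&1\le k\le N.
\end{aligned}
\end{equation}
By induction, each coordinate of $\d^{-\g(k-1)}\la Z^k,e_\a\ra$ is a polynomial with random coefficients, of degree at most $k-1$ in the coordinates of $\xi$ and at most $k$ in $D$. Let $\bS^k$ be the array of all these coefficients. It has at most $Cn^k$ entries, and we say that they have {\it level} $k$. We call $\bS:=(\bS^1,\dots,\bS^N)$ the {\it signature} on $I_m$. It does not depend on $V$, $G$ or $x$. Its entries are iterated Volterra integrals of the kind studied in \cite{FZ,CHPP} and Bruned-Katsetsiadis \cite{BK}, with the functions $b_\a,e_\a$ inserted.

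For an array $\bs$ of the same shape, let $|\bs|$ be its maximum norm, and let $Z^k(\bs)$ be obtained by substituting $\bs$ for $\bS$ in these polynomials. Then $Z^k(\bs)$ is linear in the level $k$ entries. For $\bs$ in the support of the law of $\bS$,
\[
Z^1(\bs)=\sum_jD_j^0\b^j(\bs),\quad\text{where $\b^j$ is linear and }\ \b^j(\bS)=\sum_\a e_\a\int_{I_m}e_\a\,dB^j .
\]
In particular $\b^0=\1_{I_m}$ on this support.

\begin{lem}\label{lem-S}
Every entry of $\bS$ has $L^p$ norm at most $Cp^C$, for all $p\ge2$. There is $\Lambda\lesssim1$, independent of $m,V,G,x$, with $\P(|\bS|>\Lambda)\le M^{-2N-4}$.
\end{lem}

\begin{proof}
A monomial involves at most $2N$ scalar variables. Let these range over $[-1,1]$ and set the others to zero. Then $\|\xi\|_\infty\le C\d^\g$. By \eqref{BDG}, H\"older's inequality and induction, $\cX^k(s)$, $F_j^k(s)$ and $\la Z^{k+1},e_\a\ra$ have $L^p$ norms at most $Cp^C\d^{\g k}$. The coefficient of the monomial is a fixed finite linear combination of values of the polynomial on this cube, which proves the first claim. The second follows from Markov's inequality with $p=(2N+4)\ell$, since $\bS$ has at most $Cn^N$ entries.
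\end{proof}

Given a history $z$ at $T_m$, we always choose the inputs
\begin{equation}\label{inputs}
y:=\th_z(T_m),\qquad\xi:=P_{I_m}(\th_z-y),\qquad D_j^l:=\nabla^lV_j(y)/l! .
\end{equation}
If $\max_k\|z\|_{L^2(I_k)}\lesssim1$, Lemma \ref{lem-hp}(ii) gives $|\xi_\a|\lesssim1$. Hence, for all arrays $\bs$,
\begin{equation}\label{Zk}
\|Z^k(\bs)\|_{L^2(I_m)}\lesssim\d^{\g(k-1)}|\bs| .
\end{equation}
The remainder estimate reads as follows; see the Appendix for its proof.

\begin{thm}\label{thm-Taylor}
Let $\max_k\|z\|_{L^2(I_k)}\lesssim1$ and $F_j:=\sum_{k<N}F_j^k$. Uniformly in $s\in I_m$,
\[
\|F_j^k(s)\|_2\lesssim\d^{\g k},\qquad\|V_j(X_s^{T_m,\th_z})-F_j(s)\|_2\lesssim\d^{\g N}.
\]
\end{thm}

\section{The cubature formula on one period}\label{sect-one}

For $f\in L^2(I_m)$ put $|f|_*^2:=\sum_{l\ge0}(l+1)^{-2}|\la f,p_l^{I_m}\ra|^2\le\|f\|_{L^2}^2$.

\begin{defn}\label{def-cub}
An {\it $N$-cubature formula on $I_m$} is a probability measure $Q_m$, with weights $\lambda_1,\dots,\lambda_W>0$ at nodes $\bs_1,\dots,\bs_W$ in the support of the law of $\bS$, such that:

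(a) $|\bs_w|\le\Lambda$ for all $w$;

(b) $|\E^{Q_m}[\Pi]-\E[\Pi(\bS)]|\le M^{-N-1}$ for every product $\Pi$ of entries whose levels sum to at most $N$;

(c) $\E^{Q_m}[\exp(|\b^j|_*^2/8)]\le2$ for $j=1,\dots,d$.
\end{defn}

Condition (c) is used only in \S\ref{sect-rec}.

\begin{prop}\label{prop-exist}
There is an $N$-cubature formula on $I_m$ with $W\le C\ell^{2N}$. It does not depend on $V$, $G$ or $x$.
\end{prop}

\begin{proof}
Let $Q'$ be the law of $\bS$ conditioned on $|\bS|\le\Lambda$. By Lemma \ref{lem-S} and the Cauchy-Schwarz inequality, it satisfies (b) with error $CM^{-N-2}\le M^{-N-1}$.

For $j\ge1$ the variables $\la\b^j(\bS),p_l^{I_m}\ra$ are centered Gaussian with variance at most one. Since $\sum_l(l+1)^{-2}<2$, Jensen's inequality gives $\E[\exp(|\b^j(\bS)|_*^2/8)]\le\sqrt2$. So $Q'$ satisfies (c).

Conditions (b) and (c) involve at most $Cn^N$ continuous functions. The vector of their $Q'$-means lies in the convex hull of the image of the compact set ${\rm supp}\,Q'$. Carath\'eodory's theorem now gives $Q_m$.
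\end{proof}

Fix such formulas for $m=0,\dots,M-1$; for convolution kernels a single one serves all $m$. Set
\[
R_0:=1+\max_{m,w}\sum_j\|V_j\|_\infty\|\b^j(\bs_w)\|_{L^2}\lesssim1,
\]
and call a history {\it admissible} if $\max_k\|z\|_{L^2(I_k)}\le R_0$. The {\it successors} of a history $z$ at $T_m$ are the histories at $T_{m+1}$ given by
\begin{equation}\label{step}
z^w:=z+\1_{I_m}\sum_{k=1}^NZ^k(\bs_w),\qquad w=1,\dots,W,
\end{equation}
with the inputs \eqref{inputs}.

\begin{thm}\label{thm-one}
If $z$ is an admissible history at $T_m$, then its successors are admissible, and
\[
\Big|u(T_m,\th_z)-\sum_w\lambda_wu(T_{m+1},\th_{z^w})\Big|\lesssim\e .
\]
\end{thm}

\begin{proof}
By \eqref{Zk} and (a), for $M\ge M_0$ we have
\begin{equation}\label{high}
\sum_{k\ge2}\|Z^k(\bs_w)\|_{L^2}\le C\ell^C\d^\g\le1 .
\end{equation}
This proves admissibility. For $s\ge T_{m+1}$ define
\[
\eta(s):=\sum_j\int_{I_m}K(s,r)V_j(X_r^{T_m,\th_z})\,dB_r^j,\qquad\eta_\bs^k(s):=\int_{I_m}K(s,r)Z^k(\bs)(r)\,dr .
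\]
Put $\eta_\bs:=\sum_k\eta_\bs^k$ and $\Phi(\bs):=u(T_{m+1},\th_z+\eta_\bs)$. The sum in the theorem is $\E^{Q_m}[\Phi]$.

We first compare $u(T_m,\th_z)$ with $\E[\Phi(\bS)]$. The definition of $Z^k$ gives
\[
\eta_\bS(s)=\sum_j\int_{I_m}\big(P_{I_m}K(s,\cdot)\big)(r)F_j(r)\,dB^j_r .
\]
By \eqref{BDG}, Lemma \ref{lem-hp}(i) and Theorem \ref{thm-Taylor},
\[
\sup_s\|\eta(s)-\eta_\bS(s)\|_2\lesssim\d^\g\d^{\g N}+M^{-N-2}\lesssim\e .
\]
On $[T_{m+1},T]$ we have $X^{T_m,\th_z}=X^{T_{m+1},\th_z+\eta}$. Moreover $\E[G(X_T^{T_{m+1},\th_z+\eta_\bS})]=\E[\Phi(\bS)]$, because the finite dimensional vector $\bS$ is independent of the increments of $B$ after $T_{m+1}$. Thus \eqref{stab} yields $|u(T_m,\th_z)-\E[\Phi(\bS)]|\lesssim\e$.

Next, $\|\eta_\bs^k\|_\infty\lesssim\d^{\g k}|\bs|$ by \eqref{Zk} and Lemma \ref{lem-hp}(i). Proposition \ref{prop-u} at $(T_{m+1},\th_z)$ gives
\[
\Big|\Phi(\bs)-\Phi(0)-\sum_{l=1}^N\ \sum_{k_1+\dots+k_l\le N}u_l(\eta_\bs^{k_1},\dots,\eta_\bs^{k_l})\Big|\lesssim\e(1+|\bs|)^{N+1}.
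\]
The right side has mean $\lesssim\e$ both under $Q_m$ and under the law of $\bS$. The double sum is a linear combination of the products in (b), and the absolute values of its coefficients have sum $\lesssim1$. Hence $|\E[\Phi(\bS)]-\E^{Q_m}[\Phi]|\lesssim\e+M^{-N-1}\lesssim\e$.
\end{proof}

\section{The cubature formula on multiple periods}\label{sect-multi}

Let $\mu$ be a finitely supported probability measure on admissible histories at $T_m$. We write $\mu\otimes Q_m$ for the measure obtained by splitting each atom $z$ into its successors $z^w$, in the proportions $\lambda_w$. Let $\mu_0$ be the unit mass at $z=0$. The plain formula is defined by $\mu_m:=\mu_{m-1}\otimes Q_{m-1}$. To allow for recombination, we consider more generally finitely supported probability measures $\mu_m$ on admissible histories at $T_m$ such that
\begin{equation}\label{reduce}
\Big|\int u(T_m,\th_z)\,(\mu_m-\mu_{m-1}\otimes Q_{m-1})(dz)\Big|\lesssim\e,\qquad1\le m\le M .
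\end{equation}

\begin{thm}\label{thm-multi}
Assume {\rm(HK)} and {\rm(HN)}. For the plain formula, and for any sequence satisfying \eqref{reduce}, the value $Y_0^\mu:=\int G(\th_z(T))\,\mu_M(dz)$ satisfies
\begin{equation}\label{main}
|Y_0-Y_0^\mu|\le C(\log M)^CM^{1-\g(N+1)} .
\end{equation}
\end{thm}

\begin{proof}
The number $\int u(T_m,\th_z)\,\mu_m(dz)$ equals $Y_0$ for $m=0$ and $Y_0^\mu$ for $m=M$. By Theorem \ref{thm-one} and \eqref{reduce}, each of its $M$ increments is $\lesssim\e$ in absolute value.
\end{proof}

\begin{rem}
Consider the Stratonovich equation of \cite{FZ}, with fractional kernels and data in $C_b^{N+4}$. By Remark \ref{rem-hyp}, Theorem \ref{thm-multi} applies with $\g=\frac12$ and with $N+2$ in place of $N$. Up to logarithms it gives the order $\frac{N+1}2$ for all $H_i\ge\frac12$, where \eqref{FZ} gives $\frac{N-1}2$ for $H_i>\frac N2$.
\end{rem}

We count as one {\it operation} an arithmetic operation, comparison, integer part or exponential of real numbers, or an evaluation of $G$, of $V_j$ or of a derivative of $V_j$. Tables depending only on $K,T,M,N$ and the dimensions are taken as given. They consist of the $Q_m$ and of the matrices of the linear and quadratic forms applied to histories, such as $z\mapsto(y-x,\xi)$. One successor then costs $\lesssim M$ operations.

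\begin{cor}\label{cor-general}
Assume {\rm(HK)} and {\rm(HN)}.

(i) The bound \eqref{main} is attained deterministically with $\exp(C(\log M)^3)$ nodes and operations.

(ii) If $0<p<\g(N+1)-1$, sampling from the plain formula attains root mean square error $\epsilon$ with $O(\epsilon^{-2-2/p})$ operations and random draws.
\end{cor}

\begin{proof}
(i) For $m<M$, the at most $C\ell^2$ coordinates of $P_{[T_m,T]}\th_z$ in the basis $(b_\a)$ lie in $[-M,M]$. Divide this box into cubes of side $\e$; there are at most $\exp(C\ell^3)$ of them. Move all the mass of $\mu_{m-1}\otimes Q_{m-1}$ in each cube to one of its atoms in that cube. By Lemma \ref{lem-hp}(ii) this changes $\th_z$ by $\lesssim\e$, so \eqref{stab} gives \eqref{reduce}. No reduction is made at $m=M$.

(ii) One sample costs $\lesssim M^2$ operations. Use $\lceil\epsilon^{-2}\rceil$ samples and $M$ of order $\epsilon^{-1/p'}$, where $p<p'<\g(N+1)-1$.
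\end{proof}

\section{Recombination}\label{sect-rec}

We now specialize to fractional kernels and add a nondegeneracy condition.

\medskip\noindent{\bf (HE)} $K_i=(t-r)^{H_i-\frac12}$ with $H_i>0$. With $\cI:=\{i:H_i-\frac12\notin\mathbb Z\}$, there is $\nu>0$ such that
\[
\sum_{j=1}^d(V_j(y)\cdot v)^2\ge\nu\sum_{i\in\cI}v_i^2\qquad\text{for all }y,v\in\R^{d_1}.
\]
Components with $K_i\equiv1$ may thus be degenerate. In this section $c$ denotes positive constants depending only on $T,d,d_1,(H_i),\nu$ and $\max_j\|V_j\|_\infty$. {\it They do not depend on $N$}, although $M_0$ does.

\begin{thm}\label{thm-rec}
Assume {\rm(HE)} and {\rm(HN)}. For $M\ge M_0$, a deterministic algorithm which does not use $G$ computes probability measures $\mu_1,\dots,\mu_M$ satisfying \eqref{reduce}, and hence \eqref{main}, with at most $M^{c\sqrt N}$ nodes and operations.

Consequently, if $V_j,G\in C_b^\infty$, then for every $\eta>0$ one can compute $Y_0$ to accuracy $\epsilon$ deterministically with $O(\epsilon^{-\eta})$ operations.
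\end{thm}

The proof has two ingredients. We first find a set of histories carrying almost all the mass. We then approximate $u$ on this set from a linear space of small dimension.

\subsection{An exponential moment}

For an interval $A$ define the Hilbert seminorm $|z|_A^2:=\sum_{l\ge0}2^{-l}|\la z,p_l^A\ra_{L^2(A)}|^2$. Let
\[
J:=\lceil\log_2M\rceil,\qquad v_i:=2^i\d,\qquad A_i^m:=[T_m-2v_i,T_m-v_i),\quad0\le i<J .
\]
The blocks $A^m_0,\dots,A^m_{J-1}$ are disjoint unions of grid intervals, have length at most $T$, and cover $[0,T_{m-1})$. For $m\le m'$, let $f_i:=|A_i^{m'}\cap[0,T_m)|/v_i\in[0,1]$ and, for a history $z$ at $T_m$,
\[
\Psi_{m,m'}(z):=\exp\Big(\sum_{i<J}\big[a_0e^{-c_1f_i}|z|_{A_i^{m'}}^2-c_1f_i\big]\Big).
\]

\begin{lem}\label{lem-Psi}
There are constants $a_0\in(0,1]$ and $c_1\ge1$, of the same kind as $c$, such that $\sum_w\lambda_w\Psi_{m+1,m'}(z^w)\le\Psi_{m,m'}(z)$ for all $m<m'\le M$ and all admissible $z$ at $T_m$.
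\end{lem}

\begin{proof}
If $m=m'-1$, the two sides are equal. Otherwise $I_m$ lies in exactly one block $A=A_i^{m'}$. Only the corresponding term changes, and $f_i$ increases by $\si^2:=\d/|A|\le1$. So it suffices to prove, for $0<a\le a_0$ and $\rho:=|z|_A$,
\begin{equation}\label{exp}
\sum_w\lambda_w\exp(a|z^w|_A^2)\le\exp\big(a(1+c_1\si^2)\rho^2+c_1\si^2\big).
\end{equation}

Regard $\Delta:=z^w-z$ as a random variable under $Q_m$. The restriction of $p_l^A$ to $I_m$ is a polynomial of degree $l$ with squared $L^2$ norm at most $(2l+1)\si^2$. Hence every $f$ supported on $I_m$ satisfies $|\la f,p_l^A\ra|^2\le(2l+1)(l+1)^2\si^2|f|_*^2$, and so $|f|_A\le c\si|f|_*$. By \eqref{high} and Definition \ref{def-cub}(c),
\[
|\Delta|_A\le\si\Xi,\qquad\Xi:=c\Big(1+\sum_{j\ge1}|\b^j|_*\Big),\qquad\E^{Q_m}[e^{3a_0\Xi^2}]\le c,
\]
once $a_0$ is small enough.

The mean of $\sum_kZ^k(\bS)$ is $P_{I_m}\E[F_0]$, and $|\E[F_0]|\le\|V_0\|_\infty+1$ for $M\ge M_0$ by Theorem \ref{thm-Taylor}. With Definition \ref{def-cub}(b) and \eqref{Zk}, this gives $\|\E^{Q_m}\Delta\|_{L^2}\le c\sqrt\d$ for $M\ge M_0$. Since $|A|\le T$, we obtain $|\E^{Q_m}\Delta|_A\le c\si^2$.

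Let $U:=a(|z+\Delta|_A^2-\rho^2)$. The preceding bounds show that
\[
\E^{Q_m}[U]\le ca\si^2(1+\rho),\qquad|U|\le a\si^2\rho^2+2a\Xi^2,\qquad U^2\le8a^2\si^2(\rho^2\Xi^2+\Xi^4).
\]
Using $e^U\le1+U+U^2e^{|U|}$, we get
\[
\E^{Q_m}[e^U]\le1+ca\si^2(1+\rho^2)e^{a\si^2\rho^2}\le\exp\big(c_1a\si^2(1+\rho^2)\big),
\]
which implies \eqref{exp}.
\end{proof}

Set $R^2:=a_0^{-1}e^{c_1}(c_1J+(N+1)\ell)$, so that $J\le R^2\le cN\ell$. Let $\cG_m$ be the set of admissible histories at $T_m$ with $\sum_{i<J}|z|_{A_i^m}^2\le R^2$. Then
\begin{equation}\label{Markov}
\Psi_{m,m}(z)\ge M^{N+1}\qquad\text{for admissible }z\notin\cG_m .
\end{equation}

\subsection{A small space of test functions}

\begin{prop}\label{prop-space}
For $1\le m\le M$ there is an explicit family $\cB_m$ of at most $M^{c\sqrt N}$ functions, independent of $G$ and vanishing outside $\cG_m$, whose linear span contains a function $\phi$ with $\sup_{z\in\cG_m}|u(T_m,\th_z)-\phi(z)|\lesssim\e$.
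\end{prop}

\begin{proof}
Write $t:=T_m$, and let $(K*h)(t+\tau):=\int_0^\tau K(\tau,r)h(r)\,dr$ for $h\in L^2(0,T-t)$. This is a bounded curve. In Steps 2--4 we assume that no $H_i$ is an integer; Step 5 removes this assumption.

\smallskip
{\it Step 1: the past as a shift.} Consider one component, with Hurst parameter $H$. Put $k:=\lfloor H\rfloor+1$ and $b:=H+\frac12-k\in[-\frac12,\frac12)$. For $\tau\ge0$ and $v>0$,
\begin{equation}\label{predict}
\begin{gathered}
(\tau+v)^{H-\frac12}=\sum_{j<k}\binom{H-\frac12}{j}v^{H-\frac12-j}\tau^j+\int_0^\tau(\tau-r)^{H-\frac12}\kappa(r,v)\,dr,\\
\kappa(r,v):=\frac{\sin\pi b}{\pi}\,\frac{(v/r)^b}{v+r}.
\end{gathered}
\end{equation}
Identities of this type are classical in the prediction of fractional Brownian motion, see Gripenberg-Norros \cite{GN}. If $b=0$, \eqref{predict} is the binomial formula. Otherwise let $\tau<v$ and expand $(v+r)^{-1}$ in powers of $r$. By the beta integral and the reflection formula, the $j$-th term of the integral is
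\[
(-1)^j\frac{\sin\pi b}\pi\,\frac{\Gamma(H+\frac12)\Gamma(1-b+j)}{(k+j)!}\,v^{b-j-1}\tau^{k+j}=\binom{H-\frac12}{k+j}v^{H-\frac12-k-j}\tau^{k+j}.
\]
This proves \eqref{predict} for $\tau<v$, and both sides are analytic in $\tau>0$.

Multiply \eqref{predict} by $z(t-v)$ and integrate over $v>\d$, in each component. This gives
\begin{equation}\label{split}
\th_z=\psi_z+\int_{I_{m-1}}K(\cdot,r)z(r)\,dr+K*h_z,\qquad h_z(r):=\int_\d^{v_J}\kappa(r,v)z(t-v)\,dv .
\end{equation}
Here $\psi_z$ is a polynomial in $\tau$ of degree at most $\max_iH_i$. For admissible $z$ its coefficients are at most $|x|+C\sqrt\ell R_0\sqrt M\le M$, because all the exponents $H-\frac12-j$ are at least $-\frac12$. The components of $h_z$ outside $\cI$ vanish, since $b=0$ for them.

\smallskip
{\it Step 2: the size of the shift.} Let $\zeta_{i,l}:=\la z,p_l^{A_i^m}\ra$, and give its coordinates the {\it weight} $l+1$. By Parseval's identity, in each component,
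\[
h_z=\sum_{i<J}\sum_{l\ge0}g_{i,l}\zeta_{i,l},\qquad g_{i,l}(r):=\int_{v_i}^{2v_i}\kappa(r,v)p_l^{A_i^m}(t-v)\,dv .
\]
On the disc $|v-\frac32v_i|\le\frac54v_i$, the function $\kappa(r,\cdot)$ is holomorphic and
\begin{equation}\label{disc}
|\kappa(r,v)|\le c\,(v_i/r)^b/(v_i+r).
\end{equation}
We may subtract its Taylor polynomial of degree $l-1$ at the center without changing $g_{i,l}$. Cauchy's estimates then give
\[
|g_{i,l}(r)|\le c\,(\tfrac25)^l\chi_i(r),\qquad\chi_i(r):=r^{-\frac12}\min(r/v_i,v_i/r)^{\frac12-|b|}.
\]
Since $|b|<\frac12$, we have $\int_0^\infty\chi_i\chi_{i'}\,dr\le c\,2^{-|i-i'|/c}$. Hence $\|\sum_ia_i\chi_i\|_{L^2}^2\le c\sum_ia_i^2$ for real $a_i$.

For $\omega\in\mathbb C$ with $|\omega|\le\frac32$, define $h_z^\omega:=\sum_{i,l}\omega^{l+1}g_{i,l}\zeta_{i,l}$. As $2(\frac35)^2<1$, the series converges in $L^2$ uniformly in $\omega$, and for $z\in\cG_m$,
\begin{equation}\label{hsize}
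\|h_z^\omega\|_{L^2}^2\le c\sum_i\Big(\sum_l(\tfrac35)^l|\zeta_{i,l}|\Big)^2\le c\sum_i|z|_{A_i^m}^2\le cR^2 .
\end{equation}

\smallskip
{\it Step 3: polynomial approximation in the shift.} Let $\mathbf V:=(V_1,\dots,V_d)$ and let $\mathbf V^+$ be its Moore-Penrose inverse. If $h\in\R^{d_1}$ vanishes outside $\cI$, then (HE) gives $|h\cdot v|\le\nu^{-1/2}|h||\mathbf V^\top v|$ for all $v$. Therefore $\mathbf V\mathbf V^+h=h$ and $|\mathbf V^+h|\le\nu^{-1/2}|h|$.

For a bounded curve $\th$ and $h\in L^2(0,T-t;\mathbb C^{\cI})$, put $\Gamma_r:=\mathbf V^+(X_r^{t,\th})h(r-t)$ and
\[
f_\th(h):=\E\Big[G(X_T^{t,\th})\exp\Big(\int_t^T\Gamma_r\cdot dB_r-\frac12\int_t^T\Gamma_r\cdot\Gamma_r\,dr\Big)\Big],
\]
where the dot product is bilinear. For real $h$, Girsanov's theorem and uniqueness in law give $f_\th(h)=u(t,\th+K*h)$. For complex $h$, the modulus of the exponential is the stochastic exponential of $\int{\rm Re}\,\Gamma\cdot dB$ multiplied by $\exp(\frac12\int|{\rm Im}\,\Gamma|^2dr)$. Thus
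\[
|f_\th(h)|\le\|G\|_\infty\exp\big(\|h\|_{L^2}^2/(2\nu)\big).
\]
By Morera's theorem $f_\th$ is entire on every complex line. Being locally bounded, it is holomorphic.

Now expand $\omega\mapsto f_\th(h_z^\omega)$ at $0$. By the chain rule, the $j$-th coefficient is a linear combination of the monomials of total weight $j$ in $\zeta$, with coefficients depending on $\th$ but not on $z$. By \eqref{hsize} and Cauchy's estimates, its modulus is at most $\|G\|_\infty e^{cR^2}(\frac23)^j$ on $\cG_m$. Set $\omega=1$ and truncate at $L:=\lceil cN\ell\rceil$, with $c$ large. We obtain a polynomial $\Pi_\th$ of weight at most $L$ such that
\begin{equation}\label{poly}
|u(t,\th+K*h_z)-\Pi_\th(\zeta)|\le CM^{-N-1},\qquad z\in\cG_m ,
\end{equation}
uniformly in $\th$.

There are at most $2d_1J$ variables of each weight; the factor $2$ leaves room for Step 5. For any $s>0$, the number of monomials of weight at most $L$ is therefore at most
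\begin{equation}\label{count}
e^{sL}\prod_{l\ge1}(1-e^{-sl})^{-2d_1J}\le\exp\Big(sL+\frac{\pi^2d_1J}{3s}\Big).
\end{equation}
Here we used $-\sum_{l\ge1}\log(1-e^{-sl})=\sum_{k\ge1}[k(e^{sk}-1)]^{-1}\le\pi^2/(6s)$. With $s=N^{-1/2}$, the bound \eqref{count} is at most $M^{c\sqrt N}$.

\smallskip
{\it Step 4: the other two terms of \eqref{split}.} Divide $\cG_m$ into {\it patches}, according to the cube of side $1/M$ which contains the coefficient vector of $\psi_z$. There are at most $M^c$ patches. Fix one, and let $\psi$ be the polynomial at the center of its cube. Let $\by_z\in[-1,1]^{n'}$, where $n'\le C\ell^2$, list the coefficients of $M(\psi_z-\psi)$ and the coordinates of $z|_{I_{m-1}}/R_0$ in the basis $(e_\a)$. By \eqref{split} and Lemma \ref{lem-hp}(i),
\[
\th_z=\psi+\cL\by_z+K*h_z,\qquad\text{where $\cL$ is linear and }\ \|\cL\by\|_\infty\lesssim\d^\g|\by| .
\]

Consider Newton's interpolation formula, with multi-indices $\a\in\mathbb N_0^{n'}$ and forward differences $\Delta^\a$:
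\[
\sum_{|\a|\le N}\binom\by\a\Delta^\a\f(0)=:\sum_{|\a|\le N}L_\a(\by)\f(\a).
\]
It reproduces polynomials of degree at most $N$. On $[-1,1]^{n'}$ we have $|\binom\by\a|\le1$, so $\sum_\a|L_\a(\by)|\le2^N(n'+1)^N\lesssim1$.

Apply the formula to $\f(\by):=u(t,\psi+\cL\by+K*h_z)$, with $z$ fixed. By Proposition \ref{prop-u}, $\f$ differs by $\lesssim\e$ from a polynomial of degree $N$ on $[-N,N]^{n'}$. So its interpolation error at $\by_z$ is $\lesssim\e$. Using \eqref{poly} at each interpolation point, we conclude that on the patch
\[
\Big|u(t,\th_z)-\sum_{|\a|\le N}L_\a(\by_z)\,\Pi_{\psi+\cL\a}(\zeta)\Big|\lesssim\e .
\]
Let $\cB_m$ consist of all products of the indicator of a patch, a monomial of degree at most $N$ in $\by_z$, and a monomial of weight at most $L$ in $\zeta$. Since $(n'+1)^N\le M$ for $M\ge M_0$, it has at most $M^{c\sqrt N}$ elements.

\smallskip
{\it Step 5: integer Hurst parameters.} In such a component $b=-\frac12$. On the $i$-th block, subtract from $\kappa$ the function $-\pi^{-1}(rv)^{-1/2}\1_{\{r\ge v_i\}}$. The difference is $-\pi^{-1}(r/v)^{1/2}/(v+r)$ for $r<v_i$, and $\pi^{-1}(v/r)^{1/2}/(v+r)$ for $r\ge v_i$. It satisfies \eqref{disc} with $b=0$, so Step 2 applies to it. Since $T-t<v_J$, the subtracted part contributes to $h_z$ the function
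\[
-\frac1{\pi\sqrt r}\sum_{i<J}\Sigma_i\1_{[v_i,2v_i)}(r),\qquad\Sigma_i:=\int_\d^{2v_i}v^{-\frac12}z(t-v)\,dv,\quad\Sigma_{-1}:=0 .
\]
The Legendre estimate of Step 2, applied to $v^{-1/2}$, gives $|\Sigma_i-\Sigma_{i-1}|\le c|z|_{A_i^m}$. So on $\cG_m$ the integer vector $(\lfloor\Sigma_i\rfloor-\lfloor\Sigma_{i-1}\rfloor)_{i<J}$ has $\ell^1$ norm at most $J':=\lceil J+c\sqrt JR\rceil\le c\sqrt N\ell$. There are at most $2^J\binom{J+J'}J\le2^{2J+J'}\le M^{c\sqrt N}$ such vectors.

Refine the patches by fixing all $\lfloor\Sigma_i\rfloor$, in all these components. On a refined patch the integer parts contribute a fixed bounded curve to $\th_z$, which we add to $\psi$. We adjoin the fractional parts of the $\Sigma_i$ to $\zeta$, as variables of weight one. Their contribution to $h_z^\omega$ has squared norm at most $cJ\le cR^2$, so \eqref{hsize} persists. Steps 3 and 4 now apply without change.
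\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem \ref{thm-rec}]
Given $\mu_{m-1}$, form $\tilde\mu_m:=\mu_{m-1}\otimes Q_{m-1}$. Take as test functions
\[
1,\qquad\text{the elements of }\cB_m,\qquad\Psi_{m,m'}\ \ (m\le m'\le M),
\]
and let $p\le M^{c\sqrt N}$ be their number. We use Carath\'eodory elimination, as in \cite{LL}. While more than $p$ atoms remain, choose $p+1$ of them and find a nonzero signed measure on these which annihilates all test functions. Add the multiple of it which first makes a weight vanish. The result is a probability measure $\mu_m$ with at most $p$ atoms, all admissible, which integrates the test functions exactly as $\tilde\mu_m$ does.

We have $\Psi_{0,m'}(0)=1$. By Lemma \ref{lem-Psi} and induction on $m$,
\[
\int\Psi_{m,m'}\,d\mu_m=\int\Psi_{m,m'}\,d\tilde\mu_m\le1,\qquad m\le m'\le M .
\]
(The functions $\Psi_{m,m'}$ play the part of the pessimistic estimators of Raghavan \cite{Ra}.) By \eqref{Markov}, both $\mu_m$ and $\tilde\mu_m$ give mass at most $M^{-N-1}$ to the complement of $\cG_m$. With $\phi$ from Proposition \ref{prop-space},
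\[
\Big|\int u(T_m,\th_z)\,d(\mu_m-\tilde\mu_m)\Big|=\Big|\int\big[u(T_m,\th_z)-\phi(z)\big]\,d(\mu_m-\tilde\mu_m)\Big|\lesssim\e+M^{-N-1}.
\]
This is \eqref{reduce}. Note that $\phi$ is never computed.

The measure $\tilde\mu_m$ has at most $WM^{c\sqrt N}$ atoms, each with at most $Mnd_1$ coordinates. The test functions are evaluated from tabulated linear and quadratic forms in these coordinates, and each elimination costs $O(p^3)$ operations. For $M\ge M_0$ every factor $C\ell^C$ is at most $M$. So the total cost of the $M$ steps is at most $M^{c\sqrt N}$, after enlarging $c$.

Finally let the data be in $C_b^\infty$. Since $c$ does not depend on $N$, we can choose $N$ with $c\sqrt N\le\eta(\g(N+1)-2)$. The error \eqref{main} is at most $CM^{2-\g(N+1)}$, and the last assertion follows.
\end{proof}

\subsection{A lower bound for fixed paths}

The recombined measure depends on the coefficients $V_j$. We show that fixed paths and weights, as in \cite{FZ,LV}, cannot give such rates. Consider
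\[
X_t^1=t,\qquad X_t^2=\int_0^t(t-r)^{H-\frac12}\f(X_r^1)\,dB_r,
\]
with $\f$ supported in $[0,\frac T2]$. The It\^o and Stratonovich forms agree, and (HE) holds whenever $H-\frac12$ is an integer. For an absolutely continuous path $\omega$, let $X(\omega)$ be the solution with $\omega$ in place of $B$.

\begin{prop}\label{prop-lower}
Fix $H>0$ and $k\ge1$. For any $W\ge2$ paths $\omega_w$ and real weights $\lambda_w$ with sum one, there are smooth $\f$ and $G$, with derivatives of orders $0,\dots,k$ bounded by one, such that
\[
\Big|\E[G(X_T^2)]-\sum_w\lambda_wG(X_T^2(\omega_w))\Big|\ge C^{-1}W^{-\frac12}(\log W)^{-k(k+1)},\qquad C=C(H,k,T).
\]
\end{prop}

\begin{proof}
We use the rank argument of Welch \cite{We}. Let $p:=\lceil\log_2(4W)\rceil$. Choose bump functions $\f_1,\dots,\f_p$ with disjoint supports in $[0,\frac T2]$, with derivatives up to order $k$ bounded by one, and with $\int(T-r)^{2H-1}\f_a(r)^2dr\ge p^{-2k-1}/C$. For $A,A'\subset\{1,\dots,p\}$ consider $\f=\sum_{a\in A}\f_a-\sum_{a\in A'}\f_a$. Let $\xi:=C'p^{k+1}$ with $C'\ge1$ large. Since $X^2_T$ is centered Gaussian, $|\E[e^{{\rm i}\xi X_T^2}]|\le e^{-p}\le\frac1{4W}$ whenever $A\ne A'$.

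Let $\Gamma_{A,A'}:=\sum_w\lambda_we^{{\rm i}\xi X_T^2(\omega_w)}$ for this $\f$. As $X_T^2(\omega)$ is linear in $\f$, the matrix $\Gamma$ is Hermitian, has unit diagonal, and has rank at most $W$. Hence $\sum|\Gamma_{A,A'}|^2\ge({\rm tr}\,\Gamma)^2/W=4^p/W$. So some off-diagonal entry satisfies $|\Gamma_{A,A'}|^2\ge\frac1W-2^{-p}\ge\frac3{4W}$. For this pair the error for $e^{{\rm i}\xi\,\cdot}$ is at least $\frac12W^{-1/2}$. One of $G=\xi^{-k}\cos(\xi\,\cdot)$ and $G=\xi^{-k}\sin(\xi\,\cdot)$ gives the claim.
\end{proof}

\section{A rough stochastic volatility model}\label{sect-model}

\subsection{The model}

Let $L$ be a log-price and $U$ a volatility factor, with any $H>0$:
\begin{align*}
dL_t&=b_1(t,L_t,U_t)\,dt+\si_1(t,L_t,U_t)\big(\rho\,dB_t^1+\sqrt{1-\rho^2}\,dB_t^2\big),\\
U_t&=U_0+\int_0^t(t-r)^{H-\frac12}\big(b_2(r,U_r)\,dr+\si_2(r,U_r)\,dB_r^1\big).
\end{align*}
Assume that the coefficients and the payoff are in $C_b^\infty$. Then $X=(t,L,U)$ solves \eqref{SVIE}, and Theorem \ref{thm-multi} provides formulas of every order. Only the third component can belong to $\cI$, and
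\[
\sum_{j=1}^2(V_j\cdot v)^2=(\si_1v_2+\rho\si_2v_3)^2+(1-\rho^2)\si_2^2v_3^2 .
\]
So (HE) holds if $|\rho|<1$ and $\inf|\si_2|>0$; no lower bound on $\si_1$ is needed. By Theorem \ref{thm-rec}, the option price can then be computed deterministically to accuracy $\epsilon$ in $O(\epsilon^{-\eta})$ operations, for every $\eta>0$.

\subsection{Concluding remarks}

Our results are asymptotic. The constants $C$ and $M_0$ may be very large when $N$ is large or $H$ is small, and we make no claim about practical running times. Proposition \ref{prop-exist} proves that the tables exist and are small, but does not bound the cost of finding them.

Hypothesis (HK) covers all fractional kernels, but it bounds derivatives of every order, whereas \cite{FZ} bounds only finitely many. Hypothesis (HN) excludes the rough Heston and rough Bergomi coefficients, as well as unsmoothed call payoffs. Finally, we do not know whether a deterministic algorithm of polynomial cost exists without (HE). In that generality we have only Corollary \ref{cor-general}.

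\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop-u}]
Write $X:=X^{t,\th}$. We define processes $U^k$, $k$-linear in $(\eta_1,\dots,\eta_k)$, recursively. For $\f\in\{V_j,G\}$ let
\begin{align*}
\f^{[k]}&:=\sum_{l=1}^k\frac1{l!}\sum_{k_1+\dots+k_l=k}\nabla^l\f(X)(U^{k_1},\dots,U^{k_l}),\\
U^k_s&=\1_{\{k=1\}}\eta_1(s)+\sum_j\int_t^sK(s,r)V_j^{[k]}(r)\,dB_r^j .
\end{align*}
The arguments $\eta_1,\dots,\eta_k$ are distributed in order among $U^{k_1},\dots,U^{k_l}$. The unknown $U^k$ enters $V_j^{[k]}$ only through $\nabla V_j(X)U^k$, so each equation is linear with bounded coefficients. By \eqref{BDG}, H\"older's inequality and the singular Gronwall lemma, $\sup_s\|U_s^k\|_p\le C_p\prod_i\|\eta_i\|_\infty$ for all $p\ge2$. Hence $u_k:=\E[G^{[k]}(T)]$ has the required bound.

Since $u$ is bounded, it suffices to estimate the remainder when $\|\eta\|_\infty\le1$. Set all $\eta_i=\eta$ and $U:=\sum_{k\le N}U^k$. Apply Taylor's formula of degree $N$ and discard the terms with $k_1+\dots+k_l>N$. This gives
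\begin{equation}\label{taylorphi}
\sup_s\Big\|\f(X_s+U_s)-\f(X_s)-\sum_{k=1}^N\f^{[k]}(s)\Big\|_2\le C\|\eta\|_\infty^{N+1}.
\end{equation}
With $\f=V_j$ and \eqref{BDG}, we see that $X+U=X^{t,\th+\eta+\varrho}$ for a process $\varrho$ with $\sup_s\|\varrho(s)\|_2\le C\|\eta\|_\infty^{N+1}$. By \eqref{stab}, $\|X_T^{t,\th+\eta}-X_T-U_T\|_2\le C\|\eta\|_\infty^{N+1}$. Now use \eqref{taylorphi} with $\f=G$ and take expectations.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-hp}]
(i) Since $\g\le\frac12$, the $L^2$ norm of $K(s,\cdot)$ on any interval $I'\subset I_m$ is at most $C|I'|^\g$. This proves the first bound, and gives $Ch_0^\g=CM^{-N-2}$ on the two end cells. Any other cell $I'$ is at distance $\rho\ge h_0$ from $\partial I_m$. On it, a Taylor polynomial of degree $q-1$ approximates $K(s,\cdot)$ uniformly within
\[
C_K^{q+1}|I'|^q\rho^{\g-\frac12-q}\le C_K2^{-q}h_0^{\g-\frac12}\le C_Kh_0^\g .
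\]
The second bound follows, since $P_{I_m}$ gives the best $L^2$ approximation.

(ii) The first bound follows from $\|z\|_{L^2}\le R_0\sqrt M$. The curve $\th_z$ is continuous at $T_m$ by dominated convergence. Let $\tau:=s-T_m>0$. The Cauchy-Schwarz inequality on each past period gives
\[
|\th_z'(s)|\le CR_0\Big(\tau^{\g-1}+\d^{\g-1}\sum_{k=1}^Mk^{\g-\frac32}\Big)\le CR_0\big(\tau^{\g-1}+\ell\d^{\g-1}\big).
\]
Integrating over $I_m$ proves the second bound. The Cauchy-Schwarz inequality on $[0,T_m]$ gives
\[
|\th_z^{(k)}(s)|\le R_0\sqrt M\,C_K^{k+1}k!\,\tau^{\g-k},\qquad k\ge1 .
\]
So $\th_z$ oscillates by at most $CR_0\sqrt Mh_0^\g$ on the end cells of $I$. On every other cell it is within $CR_0\sqrt M2^{-q}$ of a polynomial of degree $q-1$. Its uniform distance to $\cE(I)^{d_1}$ is therefore at most $CR_0M^{-N-1}$. Since $P_I$ has norm at most $q^2$ on $L^\infty$, the third bound follows.
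\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Taylor}]
Write $X:=X^{T_m,\th_z}$. Say that a process is $\mathcal O_k$ if, for each fixed $p\ge2$, its $L^p$ norm is $\lesssim\d^{\g k}$ uniformly on $I_m$, with constants depending on $p$. Indices add under products. By \eqref{BDG}, the map $F\mapsto\int_{T_m}^\cdot K(\cdot,r)F(r)\,dB_r^j$ raises the index by one.

By Lemma \ref{lem-hp}(ii), $\th_z-y$ and $\xi$ are $\mathcal O_1$, while $\th_z-y-\xi$ is $\mathcal O_N$. Induction in \eqref{expansion} shows that $\cX^k$ and $F_j^k$ are $\mathcal O_k$. We claim that, for $1\le a\le N$,
\begin{equation}\label{induct}
X-y-\sum_{1\le k<a}\cX^k=\mathcal O_a,\qquad V_j(X)-\sum_{0\le k<a}F_j^k=\mathcal O_a .
\end{equation}
The first relation holds for $a=1$, because $V_j$ is bounded.

Suppose that the first relation holds for $a$. Expand $V_j$ at $y$ to degree $a-1$; the remainder is at most $C|X-y|^a=\mathcal O_a$. Replace $X-y$ by $\sum_{k<a}\cX^k$ in the Taylor polynomial, and discard the terms of total index at least $a$. Both changes are $\mathcal O_a$, and what remains is $\sum_{k<a}F_j^k$. This is the second relation for $a$. If $a<N$, then
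\[
X_s-y-\sum_{k\le a}\cX^k(s)=(\th_z-y-\xi)(s)+\sum_j\int_{T_m}^sK(s,r)\Big[V_j(X_r)-\sum_{k<a}F_j^k(r)\Big]dB_r^j
\]
is $\mathcal O_{a+1}$. This proves \eqref{induct}, and the case $a=N$ is the theorem.
\end{proof}

\end{document}
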